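# Stable nonlinear modes in anti-Hermitian lattices of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite linear lattice with antisymmetric hopping always has growing solutions. We study when a cubic nonlinearity produces stable stationary modes. Every finite bipartite lattice has them at all frequencies $E>\sqrt8\,\rho$, where $\rho$ is the largest total hopping strength at a site, and the constant $\sqrt8$ is optimal. For open chains and hypercubic lattices, including infinite ones, we prove nonlinear stability with bounds independent of size. In the converse direction, we classify the stability of all $3^N$ real modes at large $E$ for generic hopping. Unless one bond touches all the others, a stable real mode must occupy one sublattice of a bipartite lattice. Uniform odd rings escape this obstruction, and each has a spectrally stable mode with one domain wall.

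## 1. Introduction

The discovery of real spectra in $\mathcal{PT}$-symmetric Hamiltonians [1] led to an extensive theory of nonlinear lattices with gain and loss [2]. Their large-amplitude modes have been studied [3,4] by the anti-continuum method developed for conservative lattices [5,6]. Some of these systems have a Hamiltonian structure [7], which Chernyavsky and Pelinovsky used to prove nonlinear stability of breathers at weak coupling [8].

Nonreciprocal hopping is a second source of non-Hermiticity. Tombuloglu and Yuce [9] considered the anti-Hermitian case, where opposite hoppings have opposite signs. They found a conserved relative population, constructed modes of the dimer, trimer and quadrimer, and noted that rings whose length is divisible by four contain the dimer as a reduction. Their stability statements come from simulations with at most four sites, in which a mode counts as stable if its perturbation does not grow without bound. Later work treated skin modes of the nonlinear Hatano–Nelson chain [10,11], the instability of all plane waves on the Hatano–Nelson ring [12], and an anti-$\mathcal{PT}$ dimer with nonlinear loss [13]. We know of no stability proof for the model of [9].

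In this paper we treat that model on an arbitrary connected graph with at least two sites:

$$i\dot u_j=\sum_kK_{jk}u_k+g|u_j|^2u_j,\qquad K^T=-K\ \text{real}.\tag{1}$$

A bond is a pair with $K_{jk}\ne0$, and $\rho=\sup_j\sum_k|K_{jk}|<\infty$. We set $g=1$, which is achieved by rescaling and, if $g<0$, by conjugating and replacing $K$ with $-K$. A stationary mode is a solution $e^{-iEt}U$ with real $E$, so that

$$EU=KU+|U|^2U.\tag{2}$$

It is *spectrally stable* if its linearization has no eigenvalue with positive real part. It is *orbitally stable* if solutions starting near $U$ stay near the circle $\{e^{i\theta}U\}$ for all time.

We first derive an energy inequality for the dimer. Applied bond by bond, it gives stable modes on bipartite lattices (Theorem 1) and on all even rings (Theorem 2). We then show that bipartiteness is generically necessary for stable real modes at large $E$ (Theorem 3), and that uniform odd rings are exceptions (Theorem 4).

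## 2. Dimer

Let $K_{12}=-K_{21}=\kappa>0$. A nonzero mode has two nonzero components, and (2) makes their ratio real. With $U=(\alpha,-\beta)$ we have

$$\alpha^3-E\alpha=\kappa\beta,\qquad E\beta-\beta^3=\kappa\alpha.\tag{3}$$

Put $r=\beta/\alpha$ and $\tau=1/r-r$. Then $\alpha^2=E+\kappa r$ and $\beta^2=E-\kappa/r$, which gives

$$E=\kappa(\tau+2/\tau).\tag{4}$$

We recover the threshold of [9]: there is no nonzero mode for $|E|<\sqrt8\,\kappa$. For $E>\sqrt8\,\kappa$, the symbols $\alpha,\beta$ will always denote the positive solution with $\tau>\sqrt2$.

Define

$$p=\frac{\alpha^2}{\alpha^2-E}=\frac{1+r^2}{r^2(1-r^2)},\qquad q=\frac{\beta^2}{E-\beta^2}=r^4p.$$

These satisfy $p-q=\tau^2+4$ and $pq=1+4/\tau^2$. Consider the bond energy

$$\mathcal E(\psi,\psi')=|\psi-\psi'|^2+\frac p2(|\psi|^2-1)^2-\frac q2(|\psi'|^2-1)^2.$$

Write $|\psi|=1+x$ and $|\psi'|=1+x'$, so that $|\psi-\psi'|\ge|x-x'|$. The quadratic form $(x-x')^2+2px^2-2qx'^2$ has determinant

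$$(1+2p)(1-2q)-1=2(\tau^2+4)(1-2/\tau^2)>0,$$

and is therefore positive definite. In particular $q<1/2$, that is, $\beta^2<E/3$.

The form remains positive definite if a small multiple of $(x-x')^2$ is removed. Hence there is $\gamma\in(0,1)$, depending only on $E/\kappa$, such that

$$\mathcal E\ge\gamma\mathcal D\quad\text{for }|x|,|x'|\le\gamma,\qquad \mathcal D(\psi,\psi')=|\psi-\psi'|^2+x^2+x'^2.\tag{5}$$

## 3. Bipartite lattice

Suppose that every bond joins a sublattice $A$ to a sublattice $B$. Let $\sigma_j=1$ on $A$ and $\sigma_j=-1$ on $B$, and put $\Sigma=\mathrm{diag}(\sigma_j)$. The matrix $\Sigma K$ is symmetric. For $v=e^{iEt}u$, equation (1) becomes

$$i\dot v_j=\sigma_j\frac{\partial F}{\partial\bar v_j},\qquad F=\sum_j\sigma_j\Big(\tfrac12|v_j|^4-E|v_j|^2\Big)+v^\dagger\Sigma Kv.\tag{6}$$

Thus $F$ is conserved. The term proportional to $E$ is the relative population of [9], and the rest is an indefinite Hamiltonian, similar in spirit to those of [7,8]. Although $F$ is unbounded in both directions, its on-site part has a local minimum when $A$ is occupied and $B$ is empty.

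Call the lattice *unfrustrated* if sign changes $u_j\to\pm u_j$ can make $K_{jk}=-c_{jk}<0$ on all bonds with $j\in A$, $k\in B$. Every tree is unfrustrated. So are $\mathbb Z^d$ and its boxes with $(Ku)_n=\sum_\mu(u_{n+e_\mu}-u_{n-e_\mu})$: use the signs $+,-,-,+$ according to $n_1+\dots+n_d \bmod 4$. The same signs work on rings whose length is divisible by four.

**Theorem 1.** *Let the lattice be bipartite and let $E>\sqrt8\,\rho$.*

*(a) If it is finite, there is a nonempty compact set of nonzero modes of frequency $E$ which is Lyapunov stable. Each of these modes is spectrally stable.*

*(b) Suppose that it is unfrustrated, finite or infinite, with $|K_{jk}|\ge c>0$ on all bonds. Then there is a real mode $U$ without zeros that has the following property. Define*
$$\operatorname{dist}(u)^2=\sum_{\rm bonds}\mathcal D(u_j/U_j,\,u_k/U_k).$$
*Every solution with $u(0)-U\in\ell^2$ and $\operatorname{dist}(u(0))\le\delta_0$ exists for all $t$ and obeys*
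$$\operatorname{dist}(u(t))\le C\operatorname{dist}(u(0)).$$
*The constants $C$ and $\delta_0>0$ depend only on $E,\rho,c$.*

On a finite lattice, $\operatorname{dist}$ vanishes exactly on the circle $\{e^{i\theta}U\}$, so (b) gives orbital stability. The constant $\sqrt8$ cannot be lowered, because the dimer has $\rho=\kappa$ and no nonzero mode below that threshold.

*Proof of (a).* Choose $\kappa$ with $\rho<\kappa<E/\sqrt8$, and take $\alpha,\beta$ from (3). Minimize $F$ subject to $|v_k|\le\beta$ on $B$. The quartic terms on $A$ make the set of minimizers nonempty and compact. It excludes zero, since $F<0$ when $v=\sqrt E$ on $A$ and $v=0$ on $B$.

A minimizer $U$ satisfies (2) on $A$. There
$$|U_j|^3-E|U_j|\le\rho\beta<\alpha^3-E\alpha,$$
so $|U_j|<\alpha$. If $|U_k|=\beta$ for some $k\in B$, then
$$\frac{\partial F}{\partial|v_k|}\ge2(E\beta-\beta^3-\rho\alpha)=2(\kappa-\rho)\alpha>0,$$
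and decreasing $|v_k|$ would lower $F$. All minimizers are therefore interior and solve (2). On the boundary of any small compact neighbourhood of the minimizing set, $F$ exceeds its minimum by a positive amount. Conservation of $F$ gives Lyapunov stability.

The linearization has the form $\mathcal J\mathcal H$, with $\mathcal J$ real antisymmetric and the Hessian $\mathcal H\ge0$. If $\mathcal J\mathcal H\xi=\lambda\xi$, then $\lambda\,\xi^\dagger\mathcal H\xi$ is purely imaginary. Either $\lambda$ is imaginary, or $\mathcal H\xi=0$ and $\lambda=0$. ∎

*Proof of (b).* Now take $\kappa=\rho$ in Section 2. After the sign changes, a positive mode must satisfy

$$U_j^3-EU_j=\sum_kc_{jk}U_k\quad(j\in A),\qquad EU_k-U_k^3=\sum_jc_{jk}U_j\quad(k\in B).\tag{7}$$

The function $x^3-Ex$ increases from $0$ to $\rho\beta$ on $[\sqrt E,\alpha]$. Since $\beta^2<E/3$, the function $Ex-x^3$ increases from $0$ to $\rho\alpha$ on $[0,\beta]$. Inverting the left sides of (7) thus defines an order-preserving map of the box $[\sqrt E,\alpha]^A\times[0,\beta]^B$ into itself.

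Its iterates from the lower corner increase to a solution $U$. By (7), $U_k\ge c/\sqrt E$ on $B$ and $U_j>\sqrt E$ on $A$. In particular $c_{jk}U_jU_k\ge c^2$ on every bond.

We factor out this solution by writing $v=U\psi$, as in Ginzburg–Landau theory [14]. Completing the square in (6) gives

$$F(v)-F(U)=\tfrac12\sum_j\sigma_j(|v_j|^2-U_j^2)^2+v^\dagger\Sigma(K-E+U^2)v.$$

The last matrix is symmetric, has off-diagonal entries $-c_{jk}$, and annihilates $U$. Consequently

$$F(v)-F(U)=\sum_{\rm bonds}c_{jk}U_jU_k|\psi_j-\psi_k|^2+\tfrac12\sum_j\sigma_jU_j^4(|\psi_j|^2-1)^2.\tag{8}$$

Equations (7) let us distribute the on-site terms among the bonds:

$$U_j^4=\frac{U_j^2}{U_j^2-E}\sum_kc_{jk}U_jU_k,\qquad U_k^4=\frac{U_k^2}{E-U_k^2}\sum_jc_{jk}U_jU_k.$$

The first prefactor is at least $p$, because $U_j\le\alpha$. The second is at most $q$, because $U_k\le\beta$. Hence

$$F(v)-F(U)\ge\sum_{\rm bonds}c_{jk}U_jU_k\,\mathcal E(\psi_j,\psi_k).$$

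Whenever $\operatorname{dist}(v)\le\gamma$, (5) and (8) now yield

$$\gamma c^2\operatorname{dist}(v)^2\le F(v)-F(U)\le(\rho\alpha\beta+5\alpha^4)\operatorname{dist}(v)^2.$$

Conservation of $F$ and continuity in time prove the estimate, with $C^2=(\rho\alpha\beta+5\alpha^4)/(\gamma c^2)$ and $\delta_0=\gamma/(2C)$.

On an infinite lattice, (1) is a smooth differential equation for $v-U\in\ell^2$. The right side of (8) is a smooth function on that space and generates (6), so it is conserved and the argument applies. The resulting bound on $\sup_j|v_j|$ gives global existence by Gronwall's inequality. ∎

## 4. Even ring

Consider the uniform ring of [9], $(Ku)_n=u_{n+1}-u_{n-1}$, with an even number $N\ge4$ of sites. Here $\rho=2$. When $N\equiv2\pmod4$ the ring is frustrated, but a twist of the phase still gives a single stable orbit.

Put $\chi=0$ if $4\mid N$ and $\chi=\pi/N$ otherwise. Take $\kappa=2\cos\chi$ in (3). Substitution shows that

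$$U_n=i^ne^{-i\chi n}\times\begin{cases}\alpha,&n\text{ even},\\ i\beta,&n\text{ odd},\end{cases}\tag{9}$$

is an $N$-periodic solution of (2).

**Theorem 2.** *For every even $N\ge4$ and every $E>4\sqrt2$, the mode (9) is orbitally stable.*

*Proof.* With $v=U\psi$, equations (3) and (6) give

$$F(v)-F(U)=\alpha\beta\cos\chi\sum_n\big[\mathcal E_n-2\tan\chi\,\operatorname{Im}(\bar\psi_n\psi_{n+1})\big].$$

Here $\mathcal E_n$ is $\mathcal E$ on the bond $(n,n+1)$, with the even site as first argument. For $\psi=1+x+iy$ we have
$$\sum_n\operatorname{Im}(\bar\psi_n\psi_{n+1})=\sum_n(x_n+x_{n+1})(y_{n+1}-y_n).$$

Let $T=\tan^2\chi\le1/3$, and let $x,x'$ be the values at the even and odd ends of a bond. That bond contributes the quadratic form

$$\big[y_{n+1}-y_n-(x+x')\tan\chi\big]^2+\big\{(x-x')^2+2px^2-2qx'^2-T(x+x')^2\big\}.$$

The form in braces has positive $x^2$ coefficient. With $\xi=1-2/\tau^2>0$, its determinant is
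$$2(\tau^2+4)(\xi-T)-4T.$$

By (4), the condition $E>4\sqrt2$ means $(\tau+2/\tau)^2>8(1+T)$, or $\xi^2>4T(1-\xi)$. This forces $\xi>4T/3$. Otherwise $\xi\le4/9$, and $\xi^2\le\frac{16}{27}T\le4T(1-\xi)$.

Since $\tau^2+4>6$, the determinant is positive. The Hessian of $F$ is thus nonnegative and vanishes only for $x=0$ and constant $y$. The circle $\{e^{i\theta}U\}$ is an isolated local minimum of the conserved $F$, which proves the theorem. ∎

## 5. Generic lattice

Let us now take any finite lattice with $N$ sites and ask which real modes are stable at large $E$. Following the anti-continuum method [3–6], put $\epsilon=1/E$ and $U=\sqrt E\,\phi$. Then

$$\phi-\phi^3=\epsilon K\phi.\tag{10}$$

Real solutions satisfy $\max_j\phi_j^2\le1+\epsilon\rho$. By the implicit function theorem there are exactly $3^N$ of them for small $\epsilon$. Each is analytic in $\epsilon$ and tends to a *code* $s\in\{0,\pm1\}^N$. We denote the occupied sites ($s_j\ne0$) by $S$ and the empty sites by $Z$.

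**Theorem 3.** *Fix a finite connected graph in which no bond meets all the other bonds. There is a nonzero polynomial in the hopping amplitudes such that the following holds whenever it does not vanish and $E$ is sufficiently large. The real mode with code $s$ is spectrally stable if and only if the graph is bipartite, $S$ is one of its sublattices, and the form*
$$Q_s(\theta)=\sum_{j<k,\ j,k\in S}s_js_k(KK^T)_{jk}(\theta_j-\theta_k)^2$$
*is nonnegative. In that case the mode is also orbitally stable.*

*Proof.* For $v=\sqrt E(\phi+x+iy)$ the linearization is

$$\dot x=EL_-y,\qquad\dot y=-EL_+x,\qquad L_\pm=\epsilon K-1+(2\pm1)\phi^2.$$

Its eigenvalues satisfy $\lambda^2=-E^2\mu$, where $\mu$ is an eigenvalue of $L_+L_-$. Spectral stability means that every $\mu$ is real and nonnegative.

At $\epsilon=0$, the matrix $L_+L_-$ is the projection onto $Z$. Its spectrum splits into a *slow* group near $0$ and a *fast* group near $1$. The corresponding invariant subspaces are analytic in $\epsilon$ [15, Ch. II].

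**Adjacent empty sites.** The fast eigenvalues are $1-2\epsilon\nu+o(\epsilon)$, where $\nu$ runs over the eigenvalues of the block $K_{ZZ}$. A nonzero real antisymmetric matrix has a nonreal eigenvalue, so two adjacent empty sites cause instability. From now on $K_{ZZ}=0$.

**The slow matrix.** The slow subspace is the range of $\mathcal X=\binom IX$ with $X=O(\epsilon)$. Its matrix $M'$ is defined by $L_-\mathcal X=L_+^{-1}\mathcal XM'$. Multiply this equation on the left by $\big(I,\,-(L_-)_{SZ}(L_-)_{ZZ}^{-1}\big)$. All off-diagonal blocks are $O(\epsilon)$, so

$$M'=\big[(L_+)_{SS}+O(\epsilon^2)\big]\Gamma,\qquad \Gamma=(L_-)_{SS}-(L_-)_{SZ}(L_-)_{ZZ}^{-1}(L_-)_{ZS}.$$

Since $L_-\phi=0$, we have $\Gamma\phi_S=0$. For $j,k\in S$ put
$$W_{jk}=s_js_kK_{jk},\qquad V_{jk}=s_js_k\sum_{h\in Z}K_{jh}K_{hk}.$$
Equation (10) gives $\phi_j^2=1-\epsilon(W\mathbf1)_j+O(\epsilon^2)$. Conjugating $M'$ by $\Phi=\mathrm{diag}(\phi_S)$, we obtain

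$$M=\big[2+\epsilon\big(W-3\,\mathrm{diag}(W\mathbf1)\big)+O(\epsilon^2)\big]\Lambda,\tag{11}$$

$$(\Lambda\theta)_j=\sum_{k\in S}\Big(\epsilon K_{jk}+\epsilon^2\sum_{h\in Z}\frac{K_{jh}K_{hk}}{1-\phi_h^2}\Big)\frac{\phi_k}{\phi_j}(\theta_k-\theta_j).\tag{12}$$

Expand $\Lambda=\epsilon\Lambda_1+\epsilon^2\Lambda_2+\cdots$. The matrix $\Lambda_1=W-\mathrm{diag}(W\mathbf1)$ has zero trace because $W$ is antisymmetric. Thus $\operatorname{tr}M=O(\epsilon^2)$. If all eigenvalues of $M$ are nonnegative, then

$$0\le\operatorname{tr}M^2\le(\operatorname{tr}M)^2=O(\epsilon^4).\tag{13}$$

The mode is therefore unstable for all small $\epsilon$ if the $\epsilon^2$ or $\epsilon^3$ coefficient of $\operatorname{tr}M^2$ is nonzero.

**Clusters of three or more occupied sites.** The $\epsilon^2$ coefficient is $4P_1$, where

$$P_1=\operatorname{tr}\Lambda_1^2=\sum_j\sum_{k\ne l}W_{jk}W_{jl}.\tag{14}$$

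Distinct paths $k,j,l$ in $S$, taken up to reversal, give distinct monomials. Hence $P_1$ is a nonzero polynomial whenever some occupied site has two occupied neighbours.

**Occupied pairs.** Suppose instead that all connected components of $S$ have at most two sites, and that at least one is a pair. On a pair $(j,j')$, the block of $\Lambda_1$ is
$$W_{jj'}\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.$$
So $\Lambda_1^2=0$, and (11) gives $\operatorname{tr}M^2=8\epsilon^3P_2+O(\epsilon^4)$ with $P_2=\operatorname{tr}\Lambda_1\Lambda_2$.

The rows of $\Lambda_2$ sum to zero, and its entries between different components are $V_{jk}$. It follows that

$$P_2=\sum_{j,j',k\in S\ \text{distinct}}W_{jj'}V_{jk}.$$

Its monomials correspond bijectively to paths $j',j,h,k$ with $h\in Z$ and the other three sites in $S$. Such a path exists. Otherwise, by connectedness and $K_{ZZ}=0$, the lattice would consist of one pair and its empty neighbours, and the bond of that pair would meet all others. Thus $P_2$ is a nonzero polynomial.

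**Sublattice modes.** In the remaining case neither $S$ nor $Z$ contains a bond, so they are the two sublattices. Then $M=2\epsilon^2\Lambda_2+O(\epsilon^3)$, where $\Lambda_2$ is the symmetric matrix of $Q_s$.

Let $P_3$ be its determinant on $\mathbf1^\perp$, with $P_3=1$ if $|S|=1$. This polynomial is nonzero: the choice $K_{jh}=s_j$ on every bond with $j\in S$ makes $\Lambda_2$ a connected graph Laplacian with positive weights.

Assume $P_3\ne0$. If $Q_s$ takes a negative value, then $M$ has an eigenvalue with negative real part, and the mode is unstable.

If $Q_s\ge0$, use (6) with $A=S$. The Hessian of $F$ is a positive multiple of $\Sigma L_+\oplus\Sigma L_-$. For small $\epsilon$, both $\Sigma L_+$ and the $ZZ$ block of $\Sigma L_-$ are positive definite. The Schur complement of that block is $\Gamma$. It annihilates $\phi_S$, and $\epsilon^{-2}\Gamma$ tends to $\mathrm{diag}(s_S)\Lambda_2\,\mathrm{diag}(s_S)$. Hence $\Gamma\ge0$ with a one-dimensional kernel. The mode is a nondegenerate local minimum of $F$ up to phase, and is orbitally and spectrally stable.

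The required polynomial is the product of the hopping amplitudes and of the relevant $P_1$, $P_2$ or $P_3$ over the finitely many codes. ∎

On open chains and odd rings, Theorem 3 covers every stationary mode. To see this, write $(Ku)_n=\kappa_nu_{n+1}-\kappa_{n-1}u_{n-1}$ and $J_n=\kappa_n\operatorname{Im}(\bar U_nU_{n+1})$. Equation (2) gives $J_n=-J_{n-1}$, so $J=0$ in both geometries. Adjacent nonzero amplitudes then have a real ratio. Across a zero amplitude, (2) gives $\kappa_nU_{n+1}=\kappa_{n-1}U_{n-1}$. Every mode is thus real up to a common phase.

On an open chain, $Q_s$ is a weighted sum of squares of independent differences. Requiring positive weights fixes the signs on each sublattice up to an overall sign. For almost all hoppings, $N\ge5$ and large $E$, we conclude that **an open chain has exactly four stable real modes out of $3^N$, and an odd ring has no stable stationary mode at all.**

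## 6. Odd ring

The uniform ring of [9] is not generic. Let $N=2m+1\ge3$, label the sites $0,\dots,2m$, and consider the code

$$s_{2j}=(-1)^j\quad(0\le j\le m),\qquad s_{2j-1}=0\quad(1\le j\le m).\tag{15}$$

The adjacent occupied sites $2m$ and $0$ form a domain wall.

**Theorem 4.** *For every odd $N\ge3$, the mode (15) of the uniform ring is spectrally stable for all sufficiently large $E$. Apart from a double zero, its eigenvalues are simple and purely imaginary. As $E\to\infty$, the nonzero slow eigenvalues tend to*
$$\pm i\sqrt8\,\sin\frac{(2l-1)\pi}{4m},\qquad l=1,\dots,m.$$

*Proof.* We treat the two groups of eigenvalues separately.

**Slow eigenvalues.** Index $S$ by $j=0,\dots,m$, with basis vectors $\mathbf e_j$. Put
$$\eta=(-1)^m\epsilon,\qquad e_\pm=\mathbf e_0\pm\mathbf e_m,\qquad D=\mathrm{diag}(e_-)=\tfrac12(e_+e_-^T+e_-e_+^T).$$
Let $\Delta$ be the nonnegative Laplacian of the path $0,\dots,m$. We have
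$$\epsilon W=\eta(\mathbf e_m\mathbf e_0^T-\mathbf e_0\mathbf e_m^T),\qquad \Phi^2=1+\eta D+O(\eta^2).$$

In $\Phi^2\Lambda$, the first and last links of the path acquire the factors $1+\eta/2$ and $1-\eta/2$, up to $O(\eta^2)$. Thus (12) becomes

$$\Phi^2\Lambda=\eta\big(1+O(\eta^2)\big)e_+e_-^T+\eta^2\Delta+\tfrac12\eta^3\Delta D\Delta+O(\eta^4),$$

where the factor in the first term is a scalar. The bracket in (11), multiplied by $\Phi^{-2}$, equals $2+\eta e_+e_-^T+O(\eta^2)$. Using $e_-^Te_+=0$, we find

$$M=2\eta\,e_+e_-^T+2\eta^2\Delta+\eta^3\big(\Delta D\Delta+e_+e_-^T\Delta+we_-^T\big)+O(\eta^4)\tag{16}$$

for some vector $w$.

Let $R_\pm$ project onto vectors that are even or odd under $j\to m-j$, and put $R=R_++\eta R_-$. These projections commute with $\Delta$. As $\eta\to0$,

$$\frac{R^{-1}MR}{2\eta^2}\longrightarrow M_*=\Delta+e_+e_-^T+\tfrac14\Delta e_-e_+^T\Delta.$$

The determinant formula for a rank-two perturbation, together with parity, gives

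$$\det(M_*-z)=\det(\Delta-z)(1-h_+h_-),\qquad h_\pm=\tfrac12e_\pm^T\Delta(\Delta-z)^{-1}e_\pm.$$

Set $z=2-2\cos\vartheta$. The vectors $\theta_j=\cos\vartheta(j-m/2)$ and $\theta_j=\sin\vartheta(m/2-j)$ satisfy $(\Delta-z)\theta=(\theta_{-1}-\theta_0)e_\pm$, respectively. Hence $h_\pm=(\theta_0-\theta_1)/(\theta_{-1}-\theta_0)$, or

$$h_+=\frac{\sin\frac{(m-1)\vartheta}2}{\sin\frac{(m+1)\vartheta}2},\qquad h_-=\frac{\cos\frac{(m-1)\vartheta}2}{\cos\frac{(m+1)\vartheta}2}.$$

Since $\det(\Delta-z)=-z\sin((m+1)\vartheta)/\sin\vartheta$, we obtain

$$\det(M_*-z)=-2z\cos m\vartheta.$$

The roots are $0$ and $4\sin^2\frac{(2l-1)\pi}{4m}$, and all are simple. The matrix $M$ is real and has the exact null vector $\mathbf1$. Its other eigenvalues are therefore simple and positive for small $\epsilon$, with the stated limits.

**Fast eigenvalues.** Write $\mu=(\zeta-1)^2$. The equations $L_\pm(a\pm b)=(\zeta-1)(a\mp b)$ become

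$$\zeta a=(\epsilon K+2\phi^2)a+\phi^2b,\qquad-\zeta b=(\epsilon K+2\phi^2-2)b+\phi^2a.$$

We need the $m$ eigenvalues $\zeta$ near zero. Their invariant subspace has the form
$$(a_S,b_S,b_Z)=(X_1,X_2,X_3)\,a_Z,\qquad X_i=O(\epsilon),$$
and they are the eigenvalues of a real $m\times m$ matrix $\Omega$. With the diagonal matrices $\delta=\phi_S^2-1$ and $\Pi=\phi_Z^2$, invariance reads

$$\begin{aligned}
\Omega&=2\Pi+\Pi X_3+\epsilon K_{ZS}X_1,\\
X_1\Omega&=(2+2\delta+\epsilon K_{SS})X_1+\epsilon K_{SZ}+(1+\delta)X_2,\\
-X_2\Omega&=(2\delta+\epsilon K_{SS})X_2+\epsilon K_{SZ}X_3+(1+\delta)X_1,\\
-X_3\Omega&=(2\Pi-2)X_3+\epsilon K_{ZS}X_2+\Pi.
\end{aligned}\tag{17}$$

For $m=1$ the only eigenvalue is real, so let $m\ge2$. Expanding (10) gives

- $\delta=\pm\eta+O(\epsilon^2)$ at sites $0$ and $2m$, respectively;
- $\delta=4\epsilon^2+O(\epsilon^3)$ at the other occupied sites;
- $\Pi=4\epsilon^2\pm2\epsilon^2\eta+O(\epsilon^4)$ at sites $1$ and $2m-1$, respectively;
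- $\Pi=4\epsilon^2+48\epsilon^4+O(\epsilon^5)$ at the other empty sites, which we call *inner*.

Let $Y=-K_{ZS}K_{SZ}$. This matrix is tridiagonal, with $2$ on the diagonal and $-1$ beside it. From (17) we get $\Omega=O(\epsilon^2)$ and $X_1=O(\epsilon^2)$, and then successively

$$\begin{aligned}
X_2&=-\epsilon K_{SZ}+O(\epsilon^2),\\
X_3&=\tfrac12\epsilon^2(4+Y)+O(\epsilon^3),\\
X_1&=\epsilon(2\delta+\epsilon K_{SS})K_{SZ}+O(\epsilon^3).
\end{aligned}$$

Consequently $\Omega=8\epsilon^2+\epsilon^3\Omega_3+\epsilon^4\Omega_4+O(\epsilon^5)$. The matrix $\Omega_3$ vanishes outside the block of sites $1$ and $2m-1$, where it equals
$$\begin{pmatrix}2(-1)^m&-1\\1&-2(-1)^m\end{pmatrix}.$$
This block has eigenvalues $\pm\sqrt3$, and gives two simple real eigenvalues of $\Omega$.

The zero eigenvalue of $\Omega_3$ is semisimple, and its spectral projection is the projection onto the inner sites. The remaining $m-2$ eigenvalues of $\Omega$ are thus $8\epsilon^2+\epsilon^4\nu+o(\epsilon^4)$, where $\nu$ runs over the eigenvalues of the inner block of $\Omega_4$.

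In the rows of occupied sites away from the wall, $K_{SS}$ vanishes, and the third line of (17) gives
$$X_1=\epsilon^3K_{SZ}(14-Y/2)+O(\epsilon^4).$$
Only these rows enter the inner rows of $\Omega$. The inner block of $\Omega_4$ is therefore that of

$$96+2(4+Y)-Y(14-Y/2)=32+\tfrac12(12-Y)^2.$$

The tridiagonal matrix $12-Y$ is positive definite with nonnegative entries, so all its minors are nonnegative. This property passes to its square and to the inner block of that square. The block is also positive definite, and its entries next to the diagonal equal $20$.

By the Gantmacher–Krein theorem [16], a nonsingular matrix with nonnegative minors and positive first sub- and superdiagonals has simple positive eigenvalues. The numbers $\nu$ are thus real and distinct. Since $\Omega$ is real, all its eigenvalues are real and simple for small $\epsilon$. ∎

These formulas also settle the trimer of [9] at large $E$. Modes with at most one occupied site have adjacent empty sites and are unstable. With three occupied sites, (14) is twice a sum of three signs and cannot vanish. With two occupied sites of equal sign, the $\Delta$ term in (16) changes sign, so $\operatorname{tr}M=-4\epsilon^2+O(\epsilon^3)<0$. Exactly three of the thirteen pairs $\pm U$ are therefore spectrally stable, namely the rotations of $(1,0,-1)$.

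## 7. Conclusion

The stable modes seen numerically in very small anti-Hermitian lattices have counterparts at every size. On finite bipartite lattices they exist above the optimal threshold $\sqrt8\,\rho$. On unfrustrated lattices the Lyapunov function dominates a sum of dimer energies, which makes the stability estimate independent of size and extends it to infinite lattices.

Rings show a parity effect. Every even uniform ring has an explicit orbitally stable mode for $E>4\sqrt2$. Every odd uniform ring has a spectrally stable domain wall at large $E$. For odd $N\ge5$, however, an arbitrarily small generic change of the hoppings leaves no stable stationary mode once $E$ is large enough.

The frequency thresholds in Theorems 3 and 4 depend on the lattice. We have not classified complex modes on general graphs or all stable modes of the uniform ring, and we have not proved nonlinear stability of the domain wall.
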